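\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\O{\mathcal O}
\def\cN{\mathcal N}
\def\fa{\mathfrak a}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Integral Zariski decompositions on normal varieties]{Integral Zariski decompositions on normal varieties of any dimension}
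\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Enokizono's integral Zariski decomposition from normal surfaces to normal varieties of any dimension, over any field and relative to any proper morphism. No polarization, $\Q$-Cartier condition or birational modification is needed. For a pseudo-effective divisor $D$ on a normal complex projective variety, the positive part $P_\Z$ satisfies $H^1(\O_X(-P_\Z))=0$ if $D$ has numerical dimension at least two. In numerical dimension one we prove the sharp bound $h^1(\O_X(-P_\Z))\le 1$ unless $D$ has Iitaka dimension one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the work of Zariski \cite{Zar} and Fujita \cite{Fuj}, a pseudo-effective divisor on a surface splits into a nef part and a negative definite part, both with rational coefficients. In 2020, Enokizono found a counterpart with integral coefficients:

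\begin{theorem}[{\cite[Theorem 3.5]{Eno}}]\label{eno}
A pseudo-effective divisor on a normal complete surface can be written in exactly one way as $P_\Z+N_\Z$, where $P_\Z$ is $\Z$-positive, $N_\Z\ge 0$ is zero or negative definite, and $-P_\Z$ is nef over $N_\Z$.
\end{theorem}

See \cite{Eno2}, \cite{YZ} and \cite{EM} for later applications to surfaces. Our main theorem removes the restriction on the dimension. We say that a divisor is \emph{pseudo-effective over} an effective divisor $B$ if its restriction to the normalization of each component of $B$ is pseudo-effective. We say that $B$ is \emph{of negative type} if no $\R$-divisor $Z>0$ supported on $B$ is pseudo-effective over $Z$. Finally, $D$ is \emph{$\Z$-positive} if there is no divisor $B>0$ of negative type with $B-D$ pseudo-effective over $B$. On a surface these are exactly the notions in Theorem~\ref{eno}.

\begin{theorem}[Integral Zariski decomposition]\label{intromain}
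Every pseudo-effective Weil divisor $D$ on a normal complete variety $X$ over a field has a unique decomposition $D=P_\Z+N_\Z$ with the following properties.

\smallskip\noindent
$(\mathrm{i})$ $P_\Z$ is $\Z$-positive.

\smallskip\noindent
$(\mathrm{ii})$ $N_\Z\ge 0$ is a divisor of negative type.

\smallskip\noindent
$(\mathrm{iii})$ $-P_\Z$ is pseudo-effective over $N_\Z$.

\smallskip\noindent
Moreover, $P_\Z$ is the largest $\Z$-positive divisor with $P_\Z\le D$, and it has the same section ring as $D$.
\end{theorem}

Theorem~\ref{main} gives the version for $\R$-divisors and proper morphisms. Pseudo-effectivity cannot be dropped (Example~\ref{nonpsef}).

The idea of testing positivity on prime divisors comes from Nakayama's $\nu$-decomposition \cite[Chapter III]{Nak}, a variant of the divisorial Zariski decomposition of Nakayama and Boucksom \cite{Bou}. Enokizono's proof bounds $N_\Z$ by the usual negative part. That route is not available in our generality, because the relative divisorial Zariski decomposition can have infinite coefficients \cite{Les}. We work instead with sequences of effective divisors, which need not converge.

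\subsection{Vanishing theorem}
The decomposition computes cohomology in the same way as on surfaces. Let $\kappa(D)$ be the Iitaka dimension and $\kappa_\sigma(D)$ Nakayama's numerical dimension.

\begin{theorem}[Vanishing theorem]\label{introvan}
Let $D$ be a pseudo-effective divisor with $\kappa_\sigma(D)\ge2$ on a normal complex projective variety $X$ of dimension $n$. Then
$$H^1(X,\O_X(-P_\Z))=0,\qquad H^{n-1}(X,\O_X(K_X+P_\Z))=0,$$
and $H^1(X,\O_X(-D))\cong H^0(N_\Z,\O_X(-P_\Z)/\O_X(-D))$.
\end{theorem}

For big divisors, Theorem~\ref{van} gives the second vanishing also on complete varieties, and in any characteristic over a base of positive dimension. The surface case is \cite[Theorem 4.1]{Eno}, which contains the theorems of Ramanujam \cite{Ram} and Miyaoka \cite{Miy}.

The closest result in higher dimension is Enokizono's generalized Miyaoka vanishing theorem \cite[Theorem 4.20]{Eno2}. It treats divisors which become big and $\Z$-positive on a complete intersection surface. A $\Z$-positive divisor need not be $\Z$-positive on a general such surface for any polarization (Example~\ref{nosurface}). Pseudo-effectivity on prime divisors was used to control $H^{n-1}$ by Demailly and Peternell \cite{DP} for nef line bundles, and by Brown \cite{Bro} for high powers of big line bundles. Vanishing theorems for pseudo-effective line bundles such as \cite{Cao} cover more degrees, but involve a multiplier ideal. The degrees in Theorem~\ref{introvan} cannot be improved (Example~\ref{range}).

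\subsection{Divisors of small numerical dimension}
Vanishing fails when $\kappa_\sigma(D)\le1$. Outside two explicit cases, it fails by at most one dimension. Put
$$h(D):=\max\{h^1(\O_X(-D)),\ h^{n-1}(\O_X(K_X+D))\}.$$

\begin{theorem}\label{small}
Let $D$ be a pseudo-effective divisor on a normal complex projective variety $X$ of dimension $n\ge2$. If $h(P_\Z)\ge2$, then one of the following holds.

\smallskip\noindent
$(\mathrm{a})$ $\kappa(D)=\kappa_\sigma(D)\in\{0,1\}$.

\smallskip\noindent
$(\mathrm{b})$ $\kappa_\sigma(D)\le0$, and $X$ has a dominant rational map to a curve of positive genus.

\smallskip\noindent
In particular, $h(P_\Z)\le1$ if $\kappa(D)<\kappa_\sigma(D)=1$.
\end{theorem}

The value $1$ is attained, and no bound holds in (a) or (b) (Example~\ref{sharp}). As far as we know, the following special case is new even for surfaces.

\begin{corollary}\label{semiample}
Let $L\not\equiv0$ be a nef divisor on a smooth complex projective variety $X$. If $h^1(\O_X(-L))\ge2$, then $L$ is semiample.
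\end{corollary}

The corollary is related to the fibration criteria of Totaro \cite{Tot} for three disjoint divisors and of Neeman \cite{Nee} for divisors with torsion normal bundle, and its proof uses the ideas of both. Here $L$ is not assumed to be effective. In numerical dimension zero, Theorem~\ref{small} rests on results of Beauville \cite{Bea} and Simpson \cite{Sim}.

\subsection{Structure of the paper}
Section 2 lists our conventions. The decomposition is constructed in Section 3. Section 4 proves the vanishing theorem and sets up a reduction to surfaces, which is used again in Section 5 to prove Theorem~\ref{small}. Section 6 contains the proof of Corollary~\ref{semiample} and the examples. Appendix A deals with pseudo-effective Weil divisors and their restrictions to prime divisors.

\section{Notations}

\begin{itemize}
\item Varieties are integral, separated and of finite type over a field $k$. The letter $X$ denotes a normal variety of dimension $n$, and $f\colon X\to Y$ a proper surjective morphism of varieties. We omit $f$ from the terminology when $Y$ is a point.

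\item Divisors are Weil divisors with integral coefficients unless they are called $\Q$- or $\R$-divisors. For $G=\sum g_EE$ we put $G^+:=\sum\max\{g_E,0\}E$ and $\|G\|:=\max|g_E|$. We write $A_i\to0$ if the $A_i$ are supported on a fixed divisor and $\|A_i\|\to0$.

\item An $\R$-divisor $D$ on a normal complete variety is \emph{pseudo-effective} if there is a divisor $A$ such that $D+\varepsilon A$ is $\R$-linearly equivalent to an effective $\R$-divisor for every $\varepsilon>0$. A divisor is \emph{big} if some multiple defines a birational map onto its image. The terms \emph{$f$-pseudo-effective} and \emph{$f$-big} refer to the generic fiber of $f$.

\item For a prime divisor $E$ with normalization $\widetilde E$, the class $D|_E\in\Cl(\widetilde E)_\R$ is defined in Definition~\ref{restriction}. We call $D$ \emph{pseudo-effective along $E$} if $D|_E$ is pseudo-effective on the generic fiber of $\widetilde E\to f(E)$. We call it \emph{pseudo-effective over $B$} if this holds along every component of $B$.

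\item The $\R$-divisors which are pseudo-effective along $E$ form a convex cone. It is invariant under $\sim_\R$, is closed in every finite-dimensional space of $\R$-divisors, and contains each effective $\R$-divisor of which $E$ is not a component (Appendix A). These facts are used without further mention.

\item For $X$ projective, $\kappa_\sigma(D)$ is the largest integer $l\ge0$ such that
$$\limsup_{m\to\infty}\ m^{-l}h^0(\O_X(\lfloor mD\rfloor+A))>0$$
for some divisor $A$. It is $-\infty$ if there is no such $l$. For a nef divisor on a smooth variety it is the usual numerical dimension \cite[Chapter V, \S2]{Nak}.

\item A \emph{fibration} is a surjective morphism with connected fibers onto a smooth projective curve.
\end{itemize}

\section{Zariski decomposition on a normal variety}

\begin{definition}
An $\R$-divisor $B\ge0$ is \emph{of negative type} if no $\R$-divisor $Z>0$ with $\Supp Z\subset\Supp B$ is pseudo-effective over $Z$. For an $\R$-divisor $D$, let $\cN(D)$ be the set of divisors $B\ge0$ of negative type such that $B-D$ is pseudo-effective over $B$. We call $D$ \emph{$f$-$\Z$-positive} if $\cN(D)=\{0\}$.
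\end{definition}

Pseudo-effectivity along $E$ can be checked over any open subset of $Y$ meeting $f(E)$. Hence being of negative type, and belonging to $\cN(D)$, are preserved when $Y$ is replaced by an open subset.

\begin{theorem}[Integral Zariski decomposition]\label{main}
Every $f$-pseudo-effective $\R$-divisor $D$ on $X$ has a unique decomposition $D=P_\Z+N_\Z$ with the following properties.

\smallskip\noindent
$(\mathrm{i})$ The $\R$-divisor $P_\Z$ is $f$-$\Z$-positive.

\smallskip\noindent
$(\mathrm{ii})$ $N_\Z\ge0$ is integral and of negative type.

\smallskip\noindent
$(\mathrm{iii})$ $-P_\Z$ is pseudo-effective over $N_\Z$.
\end{theorem}

\begin{remark}
Let $n=2$. Pseudo-effectivity of $D$ along $E$ is automatic if $f(E)$ is a curve, and means $DE\ge0$ otherwise. By \cite[Lemma A.12]{Eno}, a divisor $B>0$ is therefore of negative type if and only if it is contracted by $f$ and negative definite. The notions of $f$-pseudo-effectivity also agree \cite[Appendix A]{Eno}. So Theorem~\ref{main} specializes to \cite[Theorem 3.5]{Eno} for algebraic surfaces.
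\end{remark}

\subsection{Proof of the decomposition theorem}
The following estimate takes the place of negative definiteness.

\begin{lemma}\label{estimate}
Let $B$ be of negative type and $\Sigma$ a finite set of prime divisors. There is $c>0$ with the following property. If $Z\ge0$ and $A$ are $\R$-divisors supported on $B$ and on $\Sigma$ respectively, and $Z+A$ is pseudo-effective over $Z$, then $\|Z\|\le c\|A\|$.
\end{lemma}

\begin{proof}
Otherwise, after scaling, there are such pairs $(Z_i,A_i)$ with $\|Z_i\|=1$ and $A_i\to0$. We may assume that $Z_i$ converges to some $Z>0$. A component of $Z$ is a component of $Z_i$ for large $i$. So $Z=\lim(Z_i+A_i)$ is pseudo-effective over $Z$, a contradiction.
\end{proof}

\begin{definition}
An \emph{approximation} of $D$ is a sequence of effective $\R$-divisors $G_i$ for which there are $A_i\to0$ such that $D+A_i-G_i$ is pseudo-effective along every prime divisor. A prime divisor $E$ is \emph{fixed for $D$} if $\liminf_i\mult_EG_i>0$ for every approximation of $D$.
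\end{definition}

\begin{lemma}\label{approx}
If $D$ is $f$-pseudo-effective, there are a divisor $A\ge0$ and an approximation $(G_i)$ of $D$ such that $G_i\sim_\R D+A/i$ on the generic fiber.
\end{lemma}

\begin{proof}
By Lemma~\ref{cone}, there are $A\ge0$ and $\R$-divisors $G_i'\sim_\R D+A/i$ which are effective on the generic fiber. Cover $Y$ by finitely many affine open sets $Y_\alpha$, with preimages $X_\alpha$. Adding to $G_i'$ the divisor of a suitable regular function on $Y_\alpha$, we obtain an effective $\R$-divisor $G_i^\alpha$ on $X_\alpha$. Define $G_i$ by
$$\mult_EG_i:=\min\{\mult_EG_i^\alpha\mid E\cap X_\alpha\ne\emptyset\}.$$
Given $E$, take $\alpha$ attaining this minimum. On $X_\alpha$ we have $D+A/i-G_i\sim_\R G_i^\alpha-G_i$, which is effective and does not contain $E$.
\end{proof}

The next lemma plays the role of \cite[Lemma 3.6]{Eno}.

\begin{lemma}\label{compare}
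Let $B$ be an $\R$-divisor of negative type with $B-D$ pseudo-effective over $B$, and let $(G_i)$ be an approximation of $D$. Then $(B-G_i)^+\to0$, and $((G_i-B)^+)$ is an approximation of $D-B$. In particular, each component of $B$ is fixed for $D$.
\end{lemma}

\begin{proof}
Put $Z_i:=(B-G_i)^+$. Then
\begin{equation}\label{identity}
Z_i+A_i=(B-D)+(D+A_i-G_i)+(G_i-B)^+.
\end{equation}
Each of the three terms is pseudo-effective over $Z_i$. Hence $Z_i\to0$ by Lemma~\ref{estimate}. The second assertion follows from
\[(D-B)+(A_i+Z_i)-(G_i-B)^+=D+A_i-G_i.\qedhere\]
\end{proof}

\begin{lemma}\label{fixed}
Let $D$ be $f$-pseudo-effective. If every component of $B\ge0$ is fixed for $D$, then $B$ is of negative type.
\end{lemma}

\begin{proof}
Suppose that $Z>0$ is supported on $B$ and pseudo-effective over $Z$. Then $Z$ is pseudo-effective along every prime divisor. Take an approximation $(G_i)$ of $D$, and let $t_i\ge0$ be maximal with $G_i-t_iZ\ge0$. Then $(G_i-t_iZ)$ is again an approximation of $D$. Some component of $Z$ is missing from infinitely many of its terms, so it is not fixed.
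\end{proof}

\begin{lemma}\label{maximum}
If $D$ is $f$-pseudo-effective, then $\cN(D)$ is finite and has a greatest element.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of components of members of $\cN(D)$. We first show that $\Sigma$ is finite. Take $(G_i)$ as in Lemma~\ref{approx}. Every $E\in\Sigma$ satisfies $\liminf\mult_EG_i\ge1$ by Lemma~\ref{compare}. On the generic fiber we have $G_i+(1-1/i)A\sim_\R D+A$, so the sum of the coefficients of $G_i$ there is bounded by Lemma~\ref{cone}~(2). Thus only finitely many $E\in\Sigma$ dominate $Y$.

For the other members we replace $f$ by its Stein factorization, which changes none of the generic fibers involved. The generic fiber of $f$ is now geometrically irreducible. So $f$ is flat with irreducible fibers over a dense regular open set $Y_0$. Let $E$ be a prime divisor such that $f(E)\ne Y$ and $f(E)$ meets $Y_0$. By flatness $f(E)$ is a divisor. Near its generic point, a local equation pulls back to an equation of a positive multiple of $E$. Hence $E$ is pseudo-effective along $E$, and $E\notin\Sigma$. Only finitely many prime divisors lie over $Y\setminus Y_0$, so $\Sigma$ is finite.

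By Lemmas~\ref{compare} and \ref{fixed}, $\sum_{E\in\Sigma}E$ is of negative type. Lemma~\ref{estimate} with $A=-D$ bounds the coefficients of the members of $\cN(D)$, so this set is finite.

Finally, let $B''$ be the coefficientwise maximum of $B,B'\in\cN(D)$. It is of negative type. Let $E$ be a component of $B''$, say with $\mult_EB''=\mult_EB$. Then $B''-D=(B-D)+(B''-B)$ is pseudo-effective along $E$. Hence $B''\in\cN(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $N_\Z$ be the greatest element of $\cN(D)$ and $P_\Z:=D-N_\Z$. Then (ii) and (iii) hold. To prove (i), take $B\in\cN(P_\Z)$. If $(G_i)$ approximates $D$, then $((G_i-N_\Z)^+)$ approximates $P_\Z$. By Lemma~\ref{compare}, the components of $B$ are fixed for $P_\Z$, and hence for $D$. So $B+N_\Z$ is of negative type by Lemma~\ref{fixed}. The $\R$-divisor $B+N_\Z-D=B-P_\Z$ is pseudo-effective over $B$. By (iii), it is also pseudo-effective along every component of $N_\Z$ which is not in $B$. Thus $B+N_\Z\in\cN(D)$, and $B=0$.

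Let $D=P'+N'$ also satisfy (i)--(iii). Then $N'\in\cN(D)$, so $N'\le N_\Z$. Since $(N_\Z-N')-P'=-P_\Z$, we have $N_\Z-N'\in\cN(P')=\{0\}$.
\end{proof}

\subsection{The $\Z$-positive part}
The next proposition completes the proof of Theorem~\ref{intromain}.

\begin{proposition}\label{properties}
Let $D=P_\Z+N_\Z$ be as in Theorem~\ref{main}.

\smallskip\noindent
$(1)$ $P_\Z$ is $f$-pseudo-effective. If $B\ge0$ is a divisor and $D-B$ is $f$-$\Z$-positive, then $N_\Z\le B$.

\smallskip\noindent
$(2)$ If $G\ge0$ is an $\R$-divisor and $D-G$ is pseudo-effective along every prime divisor, then $N_\Z\le\lfloor G\rfloor$.

\smallskip\noindent
$(3)$ $f_*\O_X(\lfloor mP_\Z\rfloor)=f_*\O_X(\lfloor mD\rfloor)$ for all $m\ge1$.
\end{proposition}

\begin{proof}
(1) Take $(G_i)$ as in Lemma~\ref{approx}. On the generic fiber,
$$(G_i-N_\Z)^+\sim_\R P_\Z+A/i+(N_\Z-G_i)^+,$$
and the last two terms tend to $0$. This gives the first assertion. For the second, note that $(N_\Z-B)^+-(D-B)=-P_\Z+(B-N_\Z)^+$. Hence $(N_\Z-B)^+\in\cN(D-B)=\{0\}$.

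(2) Apply Lemma~\ref{compare} to the constant approximation $G$.

(3) Suppose that $G:=D+\dv(\varphi)/m$ is effective over an open subset of $Y$. Lemma~\ref{compare}, applied over this subset, gives $G\ge N_\Z$ there.
\end{proof}

For example, let $X$ be smooth and projective over $\C$. A movable $\R$-divisor is pseudo-effective along every prime divisor. So (2) shows that its round-up is $\Z$-positive. It also shows that $N_\Z\le\lfloor N_\sigma(D)\rfloor$, where $N_\sigma(D)$ is the negative part of the divisorial Zariski decomposition.

\begin{proposition}\label{numdim}
Let $X$ be projective and $Y$ a point. Let $B$ be an $\R$-divisor of negative type with $B-D$ pseudo-effective over $B$. Then $\kappa_\sigma(D-B)=\kappa_\sigma(D)$. In particular, $\kappa_\sigma(P_\Z)=\kappa_\sigma(D)$ for pseudo-effective $D$.
\end{proposition}

\begin{proof}
Fix a divisor $A$. Suppose that $G:=mD+A+\dv(\varphi)\ge0$, and put $Z:=(mB-G)^+$. As in \eqref{identity}, $Z+A\sim m(B-D)+(G-mB)^+$ is pseudo-effective over $Z$. By Lemma~\ref{estimate}, $Z\le A'$ for a divisor $A'$ independent of $m$ and $\varphi$. Hence
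$$H^0(\O_X(\lfloor mD\rfloor+A))\subset H^0(\O_X(\lfloor m(D-B)\rfloor+A+A')).$$
This gives $\kappa_\sigma(D)\le\kappa_\sigma(D-B)$. The other inequality holds because $B\ge0$.
\end{proof}

\section{Vanishing theorem on a normal variety}

From now on $n\ge2$. For an $f$-pseudo-effective divisor $D$ we consider the following sheaves on $N_\Z$:
$$\mathcal L_D:=\O_X(K_X+D)/\O_X(K_X+P_\Z),\qquad \mathcal L'_D:=\O_X(-P_\Z)/\O_X(-D).$$

\begin{theorem}[Vanishing theorem]\label{van}
$(1)$ Let $D$ be an $f$-big divisor. If $\dim Y=0$, assume that $k$ has characteristic $0$. Then $R^if_*\O_X(K_X+P_\Z)=0$ for $i\ge n-1$, and
$$R^{n-1}f_*\O_X(K_X+D)\cong R^{n-1}f_*\mathcal L_D.$$

\smallskip\noindent
$(2)$ Let $X$ be projective over $\C$ and $D$ a pseudo-effective divisor with $\kappa_\sigma(D)\ge2$. Then $H^i(\O_X(-P_\Z))=H^{n-i}(\O_X(K_X+P_\Z))=0$ for $i=0,1$, and
$$H^1(\O_X(-D))\cong H^0(N_\Z,\mathcal L'_D),\qquad H^{n-1}(\O_X(K_X+D))\cong H^{n-1}(N_\Z,\mathcal L_D).$$
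\end{theorem}

The isomorphisms follow from the vanishing statements by the long exact sequences. The hypotheses pass from $D$ to $P_\Z$ by Propositions~\ref{properties} and \ref{numdim}. So in the proof we may assume that $D=P_\Z$.

\subsection{Connecting chains}
The use of chains follows \cite{Ram}, \cite{Miy} and \cite{Eno}.

\begin{lemma}\label{step}
Let $D$ be a divisor and $E$ a complete prime divisor such that $-D|_E$ is not pseudo-effective. Put $\mathcal Q':=\O_X(-D)/\O_X(-D-E)$ and $\mathcal Q:=\O_X(K_X+D+E)/\O_X(K_X+D)$. Then $H^0(\mathcal Q')=0$ and $H^{n-1}(\mathcal Q)=0$.
\end{lemma}

\begin{proof}
We may assume that $E$ is not a component of $D$. Then $\mathcal Q'$ is a subsheaf of the constant sheaf $k(E)$ on $E$. Let $U\subset X$ be an open set containing all points of codimension at most $2$, and suppose that $0\ne s\in H^0(U,\mathcal Q')$. Near each codimension one point of $E$, the function $s$ is the restriction of some $\varphi$ with $\dv(\varphi)\ge D$. By Definition~\ref{restriction}, $\dv(s)\ge D|_E$ on $\widetilde E$, against the hypothesis. So $H^0(U,\mathcal Q')=0$. Taking $U=X$ gives the first assertion.

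Now choose $U$ so that $\O_X$, $\O_X(K_X+D)$ and $\O_X(K_X+D+E)$ are Cohen--Macaulay on it. This is possible since these sheaves satisfy $S_2$. On $U$ we have
$$\mathcal Hom(\mathcal Q,\omega_E)\cong\mathcal Ext^1(\mathcal Q,\omega_X)\cong\mathcal Q'.$$
The dualizing sheaf $\omega_E$ is torsion-free, so $\mathrm{Hom}(\mathcal Q,\omega_E)$ injects into $H^0(U,\mathcal Q')=0$. This space is dual to $H^{n-1}(\mathcal Q)$.
\end{proof}

\begin{lemma}\label{chain}
Let $D$ be an $f$-$\Z$-positive divisor, and $B\ge0$ a divisor with $f(\Supp B)$ finite. Assume that $B$ is of negative type or that $D-B$ is $f$-big. Then
$$H^0(\O_X(B-D)/\O_X(-D))=0,$$
$$H^{n-1}(\O_X(K_X+D)/\O_X(K_X+D-B))=0.$$
In particular, if $Y$ is a point, then $H^1(\O_X(-D))\to H^1(\O_X(B-D))$ is injective and $H^{n-1}(\O_X(K_X+D-B))\to H^{n-1}(\O_X(K_X+D))$ is surjective.
\end{lemma}

\begin{proof}
It is enough to find, when $B>0$, a component $E$ of $B$ with $(B-D)|_E$ not pseudo-effective. Indeed, we can then apply Lemma~\ref{step} to $D-B$ and $E$, and use induction for $B-E$.

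Suppose that $B-D$ is pseudo-effective over $B$. As $D$ is $f$-$\Z$-positive, $B$ is not of negative type. So $D-B$ is $f$-big, and some $Z>0$ supported on $B$ is pseudo-effective over $Z$. Replace $Y$ by an affine neighborhood of a point of $f(\Supp Z)$. For each component $E$ of $Z$, choose a prime divisor $F_E\not\subset\Supp Z$ through a codimension one point of $E$. By Kodaira's lemma, there is an effective $G\sim_\Q D-B$ containing every $F_E$.

Let $t\ge0$ be maximal with $G-tZ\ge0$, and let $E$ be a component of $Z$ which is not in $G-tZ$. Then $(G-tZ)|_E$ is effective, and it is non-zero because $G-tZ$ contains $F_E$. Its negative has the pseudo-effective class $(B-D)|_E+tZ|_E$. This contradicts Lemma~\ref{cone}~(2).
\end{proof}

\subsection{Proof of Theorem~\ref{van} (1)}
Put $\mathcal F:=\O_X(K_X+D)$. Suppose first that $\dim Y\ge1$. The fibers have dimension at most $n-1$, so only $i=n-1$ matters. Let $\mathfrak m$ be the ideal of a closed point of $Y$, and $B_l$ the divisorial part of the subscheme defined by $\mathfrak m^l\O_X$. The support of $\O_X(K_X+D-B_l)/\mathfrak m^l\mathcal F$ has dimension at most $n-2$, and $D-B_l$ is $f$-big. So Lemma~\ref{chain} gives $H^{n-1}(\mathcal F/\mathfrak m^l\mathcal F)=0$ for all $l$. We conclude by the theorem on formal functions.

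Let $\dim Y=0$. Then $H^n(\mathcal F)$ is dual to $H^0(\O_X(-D))=0$. Choose $m$ such that $|mD|$ is birational, let $mG$ be its fixed part, and put $M:=D-G$. Resolving the moving part, we find a birational morphism $\pi\colon X'\to X$ from a smooth projective variety, and a nef and big $\Q$-divisor $M'$ with simple normal crossing support and $\pi_*M'=M$. The Kawamata--Viehweg theorem and its relative form give
$$H^{n-1}(X,\pi_*\O_{X'}(K_{X'}+\lceil M'\rceil))=0.$$
This sheaf is contained in $\O_X(K_X+\lceil M\rceil)$, and the cokernel is supported in dimension at most $n-2$. Hence $H^{n-1}(\O_X(K_X+\lceil M\rceil))=0$. Since $\lceil M\rceil=D-\lfloor G\rfloor$ is big, Lemma~\ref{chain} gives $H^{n-1}(\mathcal F)=0$. \qed

\subsection{Proof of Theorem~\ref{van} (2)}\label{setup}
In this subsection $X$ is projective over $\C$, and $D$ is any pseudo-effective $\Z$-positive divisor. Fix a very ample divisor $H$ and effective $\R$-divisors $G_i\sim_\R D+H/i$. Let $\mathcal E$ be the countable set of their components. The degrees of the $G_i$ are bounded, so
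$$F:=\sum_{E\in\mathcal E}\lfloor\liminf_i\mult_EG_i\rfloor E$$
is a divisor. Choose successively $X=X_n\supset\dots\supset X_2=S$, where $X_{j-1}$ is cut on $X_j$ by a very general member of $|d_jH|$ and $d_j$ is sufficiently large. We may assume the following.

\smallskip\noindent
(S1) $S$ is a normal surface, $S\cap X_{\mathrm{reg}}$ is smooth with finite complement in $S$, and the $E|_S$ for $E\in\mathcal E$ are distinct prime divisors.

\smallskip\noindent
(S2) For every divisor $D_0$ with $D-F\le D_0\le D$, we have $h(D_0)\le h^1(\O_S(-D_0|_S))$. The map $H^0(\O_X(3D))\to H^0(\O_S(3D|_S))$ is surjective.

\smallskip\noindent
(S3) $E'|_S\cdot E|_S=d_3\cdots d_n\,(E'|_E)\cdot H^{n-2}$ for all $E,E'\in\mathcal E$.

\smallskip
Here (S1) is Bertini's theorem and (S3) is Lemma~\ref{cutting}. For (S2), a reflexive sheaf restricts to a reflexive sheaf on a general hypersurface \cite[Section 1.1]{HL}. For large $d_j$, the lemma of Enriques--Severi--Zariski kills $H^1$ of $\O_{X_j}(-D_0-d_jH)$ and of $\O_{X_j}(3D-d_jH)$. Serre's theorem kills $H^{j-1}(\O_{X_j}(K_{X_j}+D_0+d_jH))$. The restriction sequences then give the surjectivity in (S2), together with
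$$H^1(\O_X(-D_0))\hookrightarrow H^1(\O_S(-D_0|_S)),$$
$$H^1(\O_S(K_S+D_0|_S))\twoheadrightarrow H^{n-1}(\O_X(K_X+D_0)).$$
The two groups on $S$ are dual to each other.

Let $D|_S=P_S+N_S$ be the usual Zariski decomposition on $S$ \cite[Theorem 3.1]{Eno}.

\begin{proposition}\label{reduction}
$(1)$ $N_S=N|_S$ for a $\Q$-divisor $N\ge0$ with components in $\mathcal E$.

\smallskip\noindent
$(2)$ $h(D)\le h^1(\O_S(-\lceil P_S\rceil))$. In particular, $h(D)=0$ if $P_S^2>0$.

\smallskip\noindent
$(3)$ If $P_S^2=0$, then $\kappa_\sigma(D)\le1$. If $P_S\equiv0$, then $\kappa_\sigma(D)\le0$.
\end{proposition}

\begin{proof}
(1) The sequence $(G_i|_S)$ approximates $D|_S$, so $(N_S-G_i|_S)^+\to0$ by Lemma~\ref{compare}. With (S1), this gives (1), and also $\lfloor N\rfloor\le F$ and $\lfloor N\rfloor|_S=\lfloor N_S\rfloor$.

(2) If $Z>0$ were supported on $N$ and pseudo-effective over $Z$, then (S3) would give $(Z|_S)^2\ge0$. But $N_S$ is negative definite. So $N$ is of negative type, and $h(D)\le h(D-\lfloor N\rfloor)$ by Lemma~\ref{chain}. The inequality now follows from (S2). If $P_S$ is nef and big, then $H^1(\O_S(K_S+\lceil P_S\rceil))=0$ by Sakai's vanishing theorem \cite[Theorem 5.1]{Sak}, and we use duality.

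(3) As $D|_S$ is pseudo-effective and not big, there is a nef class $Q\not\equiv0$ on $S$ with $Q\cdot D|_S=0$. Fix $a>0$, and filter $H^0(\O_X(mD+aH))$ by the order of vanishing along $S\cap X_{\mathrm{reg}}$. The conormal bundle of this surface is $\bigoplus_l\O(-d_lH)$. So the $j$-th graded piece embeds into a direct sum of spaces $H^0(\O_S(mD+(a-b)H))$ with $b\ge j$, and the number of summands does not depend on $m$. Intersecting with $Q$ shows that these spaces vanish for $b>a$. Hence
$$h^0(\O_X(mD+aH))\le c\,h^0(\O_S(mD+aH))$$
with $c$ independent of $m$. By Proposition~\ref{numdim}, we get $\kappa_\sigma(D)\le\kappa_\sigma(D|_S)=\kappa_\sigma(P_S)$. The last number is at most the numerical dimension of the pull-back of $P_S$ to a resolution.
\end{proof}

If $\kappa_\sigma(D)\ge2$, then $P_S^2>0$ by (3), and $h(D)=0$ by (2). Also $DH^{n-1}>0$, so $H^0(\O_X(-D))$ and its dual $H^n(\O_X(K_X+D))$ vanish. This proves Theorem~\ref{van}~(2), and with it Theorem~\ref{introvan}. \qed

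\section{Divisors of small numerical dimension}

In this section $k=\C$.

\subsection{Nef divisors on a smooth surface}
The main step towards Theorem~\ref{small} is the following.

\begin{theorem}\label{smooth}
Let $L\not\equiv0$ be a nef divisor with $L^2=0$ on a smooth projective surface $T$.

\smallskip\noindent
$(1)$ If $L$ has degree zero on the fibers of a fibration $g\colon T\to C$, then the natural injection $H^1(C,g_*\O_T(-L))\to H^1(T,\O_T(-L))$ is bijective.

\smallskip\noindent
$(2)$ If there is no such fibration, then $h^1(\O_T(-L))\le1$.
\end{theorem}

\begin{proof}[Proof of $(1)$]
By the Hodge index theorem, $L$ is numerically the pull-back of an ample $\Q$-divisor on $C$. In this situation Koll\'ar's theorem \cite[Theorem 10.19]{Kol} says that the sheaves $\mathcal R^j:=R^jg_*\O_T(K_T+L)$ are torsion-free and have no higher cohomology. Hence $h^1(\O_T(-L))=h^1(\O_T(K_T+L))=h^0(\mathcal R^1)$. Relative duality gives $g_*\O_T(-L)\cong\mathcal Hom(\mathcal R^1,\omega_C)$. So $h^0(\mathcal R^1)=h^1(g_*\O_T(-L))$.
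\end{proof}

For the rest of this subsection we assume the hypothesis of (2). It implies:
\begin{equation}\label{nopencil}
\text{no divisor $M$ with $LM=0$ moves in a linear pencil.}
\end{equation}
Indeed, the moving part of such a pencil would be orthogonal to $L$ and have non-negative square. By the Hodge index theorem its square would be zero, and it would define a fibration.

The next lemma uses the Bochner method for semipositive line bundles, as in \cite{Enk}.

\begin{lemma}\label{bochner}
If $\O_T(L)$ has a smooth hermitian metric with curvature form $\gamma\ge0$, then $h^1(\O_T(-L))\le1$.
\end{lemma}

\begin{proof}
Fix a K\"ahler metric, and let $\nabla=\nabla'+\bar\partial$ be the Chern connection. The dual of $H^1(\O_T(-L))$ is the space of harmonic $L$-valued $(2,1)$-forms $u$. Since $\gamma\ge0$, the Bochner--Kodaira--Nakano identity gives $\nabla'^*u=0$. We also have $\bar\partial u=\bar\partial^*u=\nabla'u=0$. By the K\"ahler identities, the $L$-valued $(1,0)$-form $v:=\Lambda u$ satisfies $\bar\partial v=\nabla'v=0$. Thus $v$ is holomorphic, and $\nabla^2v=0$ gives $\gamma\wedge v=0$. The map $u\mapsto v$ is injective.

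Suppose that we obtain two linearly independent forms $v_1,v_2$. On the non-empty open set where $\gamma\ne0$, the equations $\gamma\wedge v_i=0$ force $v_1\wedge v_2=0$. This then holds everywhere, so $v_1=\varphi v_2$ for a non-constant rational function $\varphi$. Applying $\nabla$ gives $d\varphi\wedge v_2=0$, and hence $\gamma\wedge d\varphi=0$. So $\gamma$ restricts to zero on a general fiber $M$ of $\varphi$. Then $LM=0$, against \eqref{nopencil}.
\end{proof}

Call an effective divisor $\Gamma$ \emph{primitive} if its support is connected, its coefficients are coprime, and $\Gamma\equiv tL$ for some $t>0$. Each component of $\Gamma$ is then orthogonal to $L$, hence to every primitive divisor. By Zariski's lemma, the intersection form on the components of $\Gamma$ is negative semi-definite with kernel $\Q\Gamma$. Therefore $\Gamma$ is numerically connected, and distinct primitive divisors are disjoint. Together with the Hodge index theorem, the same orthogonality shows that an effective divisor numerically proportional to $L$ is a sum of primitive ones.

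By \cite[Lemma II.12.2]{BHPV}, numerical connectedness has the following consequence. If a line bundle on $\Gamma$ has degree zero on every component, then it has $h^0\le1$, and it is trivial if $h^0=1$.

The arguments for the next lemma are those of Ramanujam \cite{Ram} and Totaro \cite{Tot}.

\begin{lemma}\label{primitive}
Let $\Gamma$ be primitive. Then $H^1(\O_T(-\Gamma))=0$, and a numerically trivial line bundle on $T$ which is torsion on $\Gamma$ is torsion. There are at most two primitive divisors.
\end{lemma}

\begin{proof}
Suppose that the kernel of $\Pic^0(T)\to\Pic(\Gamma)$ contains an abelian variety $A\ne0$. Then the non-constant morphism $T\to\Alb(T)\to A^\vee$ contracts $\Gamma$. The pull-back of a very ample divisor contradicts \eqref{nopencil}. So the kernel is finite, which proves the assertion about line bundles. In characteristic zero the kernel is reduced, so $H^1(\O_T)\to H^1(\O_\Gamma)$ is injective. As $H^0(\O_\Gamma)=\C$, we get $H^1(\O_T(-\Gamma))=0$.

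If $\Gamma_1,\Gamma_2,\Gamma_3$ were distinct and primitive, then some $m_1\Gamma_1-m_2\Gamma_2$ with $m_1,m_2>0$ would be numerically trivial and trivial on $\Gamma_3$. It would be torsion, against \eqref{nopencil}.
\end{proof}

\begin{lemma}\label{thick}
If $B>0$ is a divisor with $B\equiv tL$ and $t<1$, then $h^0(\O_B(B-L))\le1$.
\end{lemma}

\begin{proof}
Write $B=\sum b_j\Gamma_j$ with distinct primitive $\Gamma_j$. Then $\O_B(B-L)=\bigoplus_j\mathcal F_{j,b_j}$, where $\mathcal F_{j,a}:=\O_T(a\Gamma_j-L)/\O_T(-L)$. We have
$$\mathcal F_{j,a}/\mathcal F_{j,a-1}\cong\O_{\Gamma_j}(a\Gamma_j-L).$$
Call $(j,a)$, with $1\le a\le b_j$, a \emph{jump} if $h^0(\mathcal F_{j,a})>h^0(\mathcal F_{j,a-1})$. At a jump the dimension grows by exactly one, and a new section vanishes nowhere on $\Gamma_j$. So $\O_T(L-a\Gamma_j)$ is trivial on the scheme $a\Gamma_j$. We must show that there is at most one jump.

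Suppose that $(1,a_1)$ and $(2,a_2)$ are jumps. Then $L':=L-a_1\Gamma_1-a_2\Gamma_2$ is trivial on $\Gamma_1$ and on $\Gamma_2$. Since $t<1$, we have $L'\equiv r_1\Gamma_1\equiv r_2\Gamma_2$ with rational $r_1,r_2>0$. Lemma~\ref{primitive}, applied to $\Gamma_2$ and to $\Gamma_1$, gives $r_1\Gamma_1\sim_\Q L'\sim_\Q r_2\Gamma_2$. This contradicts \eqref{nopencil}.

Suppose that $(j,a)$ and $(j,a+e)$ are jumps with $e>0$, and put $\Gamma:=\Gamma_j$. Then $\O_\Gamma(e\Gamma)$ is trivial. The divisor $L':=L-(a+e)\Gamma$ is trivial on $(a+e)\Gamma$, hence on $(e+1)\Gamma$. Also $L'\equiv r\Gamma$ with $r>0$ rational. Lemma~\ref{primitive} gives $L'\sim_\Q r\Gamma$. So $\O_T(e\Gamma)$ is torsion on $(e+1)\Gamma$.

Let $\mathcal I$ be the nilpotent ideal of $\Gamma$ in $(e+1)\Gamma$. As $H^0(\O_\Gamma)=\C$, the kernel of $\Pic((e+1)\Gamma)\to\Pic(\Gamma)$ is $H^1(1+\mathcal I)$. The logarithm identifies it with $H^1(\mathcal I)$, so it is torsion-free. Thus $\O_T(e\Gamma)$ is trivial on $(e+1)\Gamma$. We finish as in Neeman's criterion \cite{Nee}. Since $H^1(\O_T(-\Gamma))=0$, a trivializing section lifts to a section of $\O_T(e\Gamma)$. So $e\Gamma$ moves, against \eqref{nopencil}.
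\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth} $(2)$]
As in Mumford's proof of Ramanujam's theorem (see \cite{Reid}), we view a non-zero $\xi\in H^1(\O_T(-L))$ as an extension
$$0\to\O_T\to V_\xi\to\O_T(L)\to0.$$
Here $c_1(V_\xi)^2=c_2(V_\xi)=0$. Fix an ample divisor $H$.

Suppose that some $V_\xi$ is $H$-slope stable. Then it has a Hermite--Einstein metric \cite{Don}. This metric is projectively flat because $c_1^2=4c_2$ \cite[Theorem IV.4.7]{Kob}. That is, its curvature form is $\theta\otimes\mathrm{id}$ for a real $(1,1)$-form $\theta$. The induced metrics on the subbundle $\O_T$ and on the quotient $\O_T(L)$ have curvature $\le\theta$ and $\ge\theta$ respectively. Their ratio is a semipositive metric on $\O_T(L)$, and Lemma~\ref{bochner} applies.

Otherwise each $V_\xi$ has a saturated invertible subsheaf of $H$-degree at least $LH/2>0$. It maps non-trivially to $\O_T(L)$, so it is $\O_T(L-B)$ with $B\ge0$. The class $\xi$ vanishes in $H^1(\O_T(B-L))$. Hence $B>0$, and $\xi$ lies in the image of $H^0(\O_B(B-L))$. The quotient of $V_\xi$ by this subsheaf is $\O_T(B)$ twisted by the ideal of a finite scheme, so $(L-B)B\le c_2(V_\xi)=0$. Thus
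$$B^2\ge LB\ge0,\qquad (L-2B)^2\ge0,\qquad (L-2B)H\ge0.$$
The last two inequalities and the Hodge index theorem give $(L-2B)L\ge0$, so $LB=0$. As $B^2\ge0$, the same theorem gives $B\equiv tL$, and $0<t\le1/2$.

By Lemma~\ref{primitive} there are only finitely many such $B$. By Lemma~\ref{thick}, the space $H^1(\O_T(-L))$ is then a finite union of subspaces of dimension at most one. Hence its dimension is at most one.
\end{proof}

\subsection{Nef $\Q$-divisors on a normal surface}

\begin{proposition}\label{normal}
Let $P$ be a nef $\Q$-divisor on a normal projective surface $S$ with $P^2=0$ and $h^1(\O_S(-\lceil P\rceil))\ge2$.

\smallskip\noindent
$(1)$ If $P\not\equiv0$, there are a fibration $g\colon S\to C$ and a $\Q$-divisor $\fa$ of positive degree on $C$ such that $P-g^*\fa$ is a principal divisor and $h^1(\O_C(-\lceil\fa\rceil))\ge2$.

\smallskip\noindent
$(2)$ If $P\equiv0$, then $P\sim_\Q0$ or $S$ has a dominant rational map to a curve of positive genus.
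\end{proposition}

\begin{proof}
Let $P'$ be the Mumford pull-back of $P$ to a resolution, and choose $m$ with $mP'$ integral. Adjoin to $\C(S)$ the $m$-th roots of local equations of $mP'$ on a finite open cover. This gives a Galois extension, with group $G$ say. An equivariant resolution gives a morphism $\rho\colon T\to S$ from a smooth projective $G$-surface, such that $L:=\rho^*P$ is a $G$-invariant integral divisor. For $\varphi\in\C(S)$, the conditions $\dv(\varphi)\ge P$ and $\dv(\rho^*\varphi)\ge L$ are equivalent over any open subset of $S$. Hence
$$(\rho_*\O_T(-L))^G=\O_S(-\lceil P\rceil),\qquad H^1(\O_S(-\lceil P\rceil))\hookrightarrow H^1(\O_T(-L))^G.$$

(1) By Theorem~\ref{smooth}, $L$ is numerically a positive multiple of a fiber of a fibration $g_T\colon T\to C_T$. This fibration contracts exactly the curves orthogonal to $L$. So $G$ acts on $C_T$, and the curves contracted by $\rho$ lie in fibers. Therefore $g_T$ descends to a fibration $g\colon S\to C:=C_T/G$. Taking invariants in Theorem~\ref{smooth}~(1), we obtain
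$$H^1(\O_T(-L))^G=H^1(C,g_*\O_S(-\lceil P\rceil)).$$
In particular $g_*\O_S(-\lceil P\rceil)\ne0$, so $\dv(\varphi)\ge P$ on the generic fiber for some $\varphi\ne0$. Both sides have degree zero there. Hence the nef $\Q$-divisor $P-\dv(\varphi)$ is vertical. By Zariski's lemma it equals $g^*\fa$ for some $\fa$, and $\deg\fa>0$. Finally, $g_*\O_S(-\lceil P\rceil)\cong\O_C(-\lceil\fa\rceil)$.

(2) If $L$ is torsion, pushing forward gives $P\sim_\Q0$. Suppose that it is not. By \cite{Bea} and \cite{Sim}, the numerically trivial line bundles on $T$ with $H^1\ne0$ form a finite union of torsion points and torsion translates of subgroups $g_T^*\Pic^0(C_T)$, where $g_T\colon T\to C_T$ is a fibration. So $L\sim_\Q g_T^*\eta$ with $\eta$ non-torsion of degree zero. The fibration $g_T$ contracts exactly the curves on whose normalization $L$ is torsion. So $G$ acts on $C_T$, and it fixes $\eta$ up to $\sim_\Q$. Hence $\eta$ is, up to $\sim_\Q$, the pull-back of a non-torsion class of degree zero on $C_T/G$. This curve has positive genus and is rationally dominated by $S$.
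\end{proof}

\subsection{Proof of Theorem~\ref{small}}
By Propositions~\ref{properties} and \ref{numdim}, we may assume that $D=P_\Z$. We use the notation of Section~\ref{setup} and impose further conditions on $S$.

For a finite subset $\Sigma\subset\mathcal E$, put $U_\Sigma:=X_{\mathrm{reg}}\setminus\bigcup_{E\in\Sigma}E$. Consider the normalizations $\sigma\colon W\to X$ of $X$ in the connected finite \'etale covers of the various $U_\Sigma$. There are countably many of them. For each one, fix a projective resolution $W'\to W$ which is an isomorphism over $W_{\mathrm{reg}}$. Since $S$ is very general, we may assume the following for all $\Sigma$ and $W$.

\smallskip\noindent
(S4) $\pi_1(S\cap U_\Sigma)\to\pi_1(U_\Sigma)$ is an isomorphism.

\smallskip\noindent
(S5) $S_W:=\sigma^{-1}(S)$ is a normal surface containing only finitely many singular points of $W$, and $\Cl(W)\to\Cl(S_W)$ is injective. The preimages of the $X_j$ in $W'$ are smooth and connected.

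\smallskip
Besides Bertini's theorem, this uses two Lefschetz theorems in dimension at least three. First, a general hyperplane section of a smooth quasi-projective variety has the same fundamental group \cite[Part II, \S1.2]{GM}. Second, the class group of a normal projective variety injects into that of a general member of any ample base point free linear system \cite[Theorem 1]{RS}. Let $S_W'\subset W'$ be the preimage of $S$.

\begin{lemma}\label{albanese}
Let $g_1\colon S_W'\to C_1$ be a morphism onto a smooth curve of positive genus with Jacobian $J$. There are a positive multiple $\beta\colon C_1\to J$ of the Abel--Jacobi map and a morphism $\alpha\colon W'\to J$ such that $\alpha|_{S_W'}=\beta\circ g_1$. The image of $\alpha$ is a curve.
\end{lemma}

\begin{proof}
The surface $S_W'$ is obtained by cutting successively with nef and big divisors. So $H^1(\O_{W'})\cong H^1(\O_{S_W'})$ by the Kawamata--Viehweg theorem, and $\Alb(S_W')\to\Alb(W')$ is an isogeny. Hence a positive multiple of $\Alb(S_W')\to J$ factors through $\Alb(W')$, which gives $\alpha$. For $\Theta$ ample on $J$ we have $(\alpha^*\Theta)^2\cdot S_W'=0$. If $\dim\alpha(W')\ge2$, this number would be positive, because $W'\to X$ is generically finite and $H$ is ample.
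\end{proof}

Now assume that $h(D)\ge2$, and put $P:=D-N$, so that $P|_S=P_S$. By Proposition~\ref{reduction}, we have $P_S^2=0$ and $\kappa_\sigma(D)\le1$, and Proposition~\ref{normal} applies to $P_S$.

Suppose first that $P_S\equiv0$, so that $\kappa_\sigma(D)\le0$. If $P_S\sim_\Q0$, then (S5) with $W=X$ gives $D\sim_\Q N\ge0$, and (a) holds. Otherwise $S$ rationally dominates a curve of positive genus. Such a map is a morphism on the smooth surface $S_X'$, so Lemma~\ref{albanese} gives (b).

Suppose next that $P_S\not\equiv0$. It is enough to prove that $\kappa(D)\ge1$. Take $g\colon S\to C$ and $\fa$ as in Proposition~\ref{normal}~(1). For $c\in C$, let $m_c$ be the denominator of the coefficient of $c$ in $\fa$.

\smallskip\noindent
\emph{Case 1: $C\cong\PP^1$ and $\sum_c(1-1/m_c)<2$.} At most three of the $m_c$ exceed $1$. From $h^1(\O_C(-\lceil\fa\rceil))\ge2$ we get $\deg\lceil\fa\rceil\ge3$. Hence
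$$\deg\fa\ge3-\sum_c(1-1/m_c)>1,\qquad \deg\lfloor3\fa\rfloor\ge3\deg\fa-3>0.$$
So $h^0(\O_S(3D|_S))\ge h^0(\O_C(\lfloor3\fa\rfloor))\ge2$. By (S2), $h^0(\O_X(3D))\ge2$.

\smallskip\noindent
\emph{Case 2: $C$ has positive genus or $\sum_c(1-1/m_c)\ge2$.} There is a finite cover $C_1\to C$ of positive genus whose ramification indices over each $c$ divide $m_c$. Indeed, take $C_1=C$ if $C$ has positive genus. Otherwise take a Galois cover with indices exactly $m_c$, which exists by \cite{Fox}, and use the Hurwitz formula.

Let $\Sigma$ be the set of components of $N$. On the smooth surface $S\cap U_\Sigma$ the $\Q$-divisor $P_S$ is integral, and hence so is $g^*\fa$. Thus $g^*c$ is divisible by $m_c$ there. It follows that the normalized pull-back of $C_1\to C$ is a finite \'etale cover of $S\cap U_\Sigma$. It is connected because the general fiber of $g$ is irreducible. By (S4) it extends to $U_\Sigma$. Let $\sigma\colon W\to X$ be the corresponding cover. We obtain a morphism $g_1\colon S_W\to C_1$ with $(\sigma^*P)|_{S_W}\sim_\Q g_1^*\fa_1$, where $\fa_1$ is the pull-back of $\fa$.

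Take $\alpha$ and $\beta$ from Lemma~\ref{albanese}. The map $\beta^*\colon\Pic^0(J)\to\Pic^0(C_1)$ is surjective and $\deg\fa_1>0$. So $\fa_1\sim_\Q\beta^*\Theta$ for an ample $\Q$-divisor $\Theta$ on $J$. Let $M$ be the push-forward of $\alpha^*\Theta$ to $W$. Then $\kappa(M)\ge1$. We have $M|_{S_W}\sim_\Q(\sigma^*P)|_{S_W}$, as one checks on $S_W\cap W_{\mathrm{reg}}$. By (S5), $M\sim_\Q\sigma^*P$. Finite pull-back preserves the Iitaka dimension, so $\kappa(D)\ge\kappa(P)=\kappa(M)\ge1$. \qed

\section{Applications and examples}

\begin{proof}[Proof of Corollary~\ref{semiample}]
The case of curves is clear, so let $n\ge2$. The divisor $L$ is $\Z$-positive by Proposition~\ref{properties}~(2), and $\kappa_\sigma(L)\ge1$. Theorem~\ref{small} gives $\kappa(L)=\kappa_\sigma(L)=1$. Write $mL\sim M+Z$, where $Z\ge0$ and $M$ moves in a pencil without fixed components. Let $H$ be ample. From $L^2H^{n-2}=0$ we get $LMH^{n-2}=LZH^{n-2}=0$. As $M^2H^{n-2}\ge0$, the Hodge index theorem gives $M\equiv tL$ with $t>0$. So $M^2H^{n-2}=0$, and the pencil defines a fibration $g$. The divisor $Z$ is vertical and numerically proportional to a fiber. By Zariski's lemma it is a rational combination of fibers. Thus $L$ is $\Q$-linearly equivalent to the pull-back by $g$ of an ample $\Q$-divisor.
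\end{proof}

The following examples, all over $\C$, show the limits of the theorems.

\begin{example}\label{nonpsef}
Let $X$ be the blow-up of $\PP^2$ at two points. A $\Z$-positive divisor $P$ satisfies $(E-P)E<0$, that is $PE\ge0$, for each $(-1)$-curve $E$. These curves generate the cone of curves, so $P$ is nef. Hence only pseudo-effective divisors on $X$ have a decomposition as in Theorem~\ref{intromain}.
\end{example}

\begin{example}\label{range}
Let $V:=\PP(\O\oplus\O(1)^{\oplus2})$ over $\PP^1$, with tautological class $\tau$ and fiber class $\phi$. Then $K_V=-3\tau$. The system $|\tau|$ is free and birational, and the base locus of $|\tau-\phi|$ is a curve. So $D:=3\tau-2\phi$ is big and $|D|$ has no fixed component. Nevertheless,
$$H^1(\O_V(K_V+D))=H^1(\PP^1,\O(-2))\ne0.$$
No non-zero effective divisor can be subtracted from $D$ without losing sections. So no decomposition preserving the sections can extend Theorem~\ref{introvan} to $H^{n-2}$, or dually to $H^2$.
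\end{example}

\begin{example}\label{nosurface}
On the same threefold $V$, the nef cone is spanned by $\tau,\phi$ and the pseudo-effective cone by $\tau-\phi,\phi$. So $M:=2\tau-3\phi$ is not pseudo-effective. But $M\tau^2=1$, $M\tau\phi=2$ and $M\phi^2=0$, so $M$ is positive on every product of two ample classes.

Let $A$ be ample on $V$ and $p\colon X=\PP(\O\oplus\O(A))\to V$. Let $E$ be the section with $E|_E=-A$, and $E_\infty\sim E+p^*A$ a disjoint section. For $c\gg0$, the divisor $D:=E+cE_\infty-p^*M$ is big, and $|D|$ has no base points outside $E$. For $b\ge1$, the class $(bE-D)|_E=M-(b-1)A$ is not pseudo-effective. Hence $N_\Z=0$, and $H^1(\O_X(-D))=0$.

Now let $S$ be a general complete intersection of any two very ample divisors on $X$. Then $(E|_S)^2<0$ and $(E-D)|_S\cdot E|_S>0$. So $D|_S$ is not $\Z$-positive.
\end{example}

\begin{example}\label{sharp}
Let $\mathcal V$ be a semistable bundle of rank two and degree zero on a curve $C$ of genus $q\ge2$. Put $T:=\PP(\mathcal V)$ and $L:=-K_{T/C}$. Then $L$ is nef, $\kappa_\sigma(L)=1$, and $h^1(\O_T(-L))=h^0(\O_C)=1$. We have $\kappa(L)=0$ if $\mathcal V=\O\oplus\eta$ with $\eta$ non-torsion. We have $\kappa(L)=-\infty$ in Mumford's example \cite[Example 1.5.2]{Laz}. Pulling back to $T\times\PP^{n-2}$ shows that the bound in Theorem~\ref{small} is attained in every dimension.

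On $C\times\PP^{n-1}$, consider the pull-backs of a divisor of degree $d>0$, of the zero divisor, and of $\eta$. They are $\Z$-positive, and $h$ equals $d+q-1$, $q$ and $q-1$ respectively. So there is no bound in either part of (a), nor in (b).
\end{example}

\appendix
\section{Weil divisors on a normal variety}

Call an $\R$-divisor \emph{$\R$-effective} if it is $\R$-linearly equivalent to an effective one.

\begin{lemma}\label{cone}
Let $V$ be a normal complete variety over a field.

\smallskip\noindent
$(1)$ There is a divisor $A\ge0$ such that an $\R$-divisor $D$ is pseudo-effective if and only if $D+\varepsilon A$ is $\R$-effective for all $\varepsilon>0$. If $V$ is projective, $A$ can be any effective very ample divisor. The pseudo-effective $\R$-divisors form a convex cone which is closed in every finite-dimensional space of $\R$-divisors.

\smallskip\noindent
$(2)$ For a fixed $\R$-divisor $D$, the sum of the coefficients of an effective $G\sim_\R D$ is bounded. In particular, $-G$ is not pseudo-effective for any $G>0$.
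\end{lemma}

\begin{proof}
We may assume that $d:=\dim V>0$.

(1) Let $U$ be a non-empty affine open set, and $A\ge0$ a divisor containing all prime divisors outside $U$. For every $\R$-divisor $G$ there is a regular function $\varphi\ne0$ on $U$ with $\dv(\varphi)+G\ge0$ on $U$. So $G+mA$ is $\R$-effective for large $m$. By convexity, $\varepsilon A+G$ is $\R$-effective for all sufficiently small $G$ in a given finite-dimensional space. All assertions follow from this.

(2) By Chow's lemma there is a birational morphism $\pi\colon V'\to V$ with $V'$ normal and projective. For each exceptional prime divisor $F$, take an affine open set $U_F$ meeting $\pi(F)$ and a function $\psi_F$ with $\dv(\psi_F)\ge D$ on $U_F$. Put $D':=\pi^{-1}_*D+\sum_F\ord_F(\psi_F)F$.

Let $G=D+\Delta\ge0$, where $\Delta$ is a real combination of principal divisors. Then $\dv(\psi_F)+\Delta$ is an effective $\R$-Cartier divisor on $U_F$, so its pull-back is effective. Hence $D'+\pi^*\Delta$ is effective, and its push-forward is $G$. The sum of the coefficients of $G$ is therefore at most $D'H^{d-1}$, where $H$ is an ample Cartier divisor on $V'$.

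Finally, if $G>0$ and $-G$ were pseudo-effective, then $A-mG$ would be $\R$-effective for all $m$. This contradicts the bound for $D=A$.
\end{proof}

\begin{definition}[Restriction to a prime divisor]\label{restriction}
Let $E$ be a prime divisor on $X$ with normalization $\widetilde E$, and $D$ a divisor not containing $E$. Let $e$ be a codimension one point of $\widetilde E$, with image $x\in X$. Then $\O_{X,x}$ is an excellent normal local ring of dimension two. Take a resolution $\pi\colon T\to\Spec\O_{X,x}$ \cite{Lip}. The Mumford pull-back $\pi^*D$ is the unique $\Q$-divisor which pushes forward to $D$ and is orthogonal to the exceptional curves. The morphism $\Spec\O_{\widetilde E,e}\to\Spec\O_{X,x}$ lifts uniquely to $T$. We define the coefficient of $e$ in $D|_E$ as the order of the pull-back of $\pi^*D$ under this lift. It does not depend on $T$.

The Mumford pull-back preserves principal divisors and effectivity. If $D\ge0$ passes through $x$, then the support of $\pi^*D$ contains $\pi^{-1}(x)$. So $\dv(\varphi)|_E=\dv(\varphi|_E)$. If $D$ is effective near $x$, then the coefficient of $e$ in $D|_E$ is non-negative, and it is positive exactly when $x\in\Supp D$. Every divisor is linearly equivalent to one not containing $E$. We thus obtain a linear map $\Cl(X)_\R\to\Cl(\widetilde E)_\R$, which is the usual restriction on Cartier classes. For a complete curve $E$ on a surface, $\deg D|_E$ is Mumford's intersection number $DE$.
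\end{definition}

\begin{lemma}[{cf.\ \cite[Appendix]{Eno2}}]\label{cutting}
Let $X$ be projective over $\C$, $H$ very ample, $D$ a divisor and $E$ a prime divisor. If $S$ is the intersection of general members of $|d_3H|,\dots,|d_nH|$, then
$$D|_S\cdot E|_S=d_3\cdots d_n\,(D|_E)\cdot H^{n-2}.$$
\end{lemma}

\begin{proof}
We may assume that $D$ does not contain $E$. Let $\pi\colon X'\to X$ be a resolution which is an isomorphism over $X_{\mathrm{reg}}$. Let $D'$ be a $\Q$-divisor with $\pi_*D'=D$ which is the Mumford pull-back over every point of codimension two. Then $D'$ is orthogonal to the curves lying over a general point of each codimension two component of the singular locus. The surface $S$ meets the singular locus only in such points, and $S':=\pi^{-1}(S)$ is a resolution of $S$. So $D'|_{S'}$ is the Mumford pull-back of $D|_S$. If $E'$ is the strict transform of $E$, it follows that $D|_S\cdot E|_S=D'\cdot E'\cdot S'$. By definition, $D|_E$ is the push-forward to $\widetilde E$ of the restriction of $D'$ to the normalization of $E'$. The projection formula concludes the proof.
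\end{proof}

\end{document}
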